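\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{enumitem}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\lce}{lce}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\nxt}{next}

\title{Weighted ancestors in growing suffix trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A weighted ancestor query in a suffix tree takes two positions of the
text and locates the substring between them in the tree. In arbitrary
trees such queries are as hard as predecessor search, yet for the
suffix tree of a fixed text they take constant time and linear space.
For a text that is still growing, the best bound has remained the
general one, $\Oh(\log\log n)$. We remove this gap. With $\Oh(n)$ extra
space and $\Oh(1)$ extra amortised time per letter, any substring of the
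current text can be located in the current suffix tree in $\Oh(1)$
worst-case time. The structure is deterministic, works over any
alphabet, and applies both when letters are prepended and when they are
appended. It attaches every long substring to a sparse set of anchors,
each of which can pay for a table of size polynomial in the length of
the substring.
\end{abstract}

\section{Introduction}

In the \emph{weighted ancestor problem} we are given a rooted tree whose
node weights increase away from the root. A query names a node and a
number, and asks for the highest ancestor of the node whose weight is at
least that number. Farach and Muthukrishnan~\cite{FM96} introduced the
problem for the sake of suffix trees. There the weights are string
depths, and a query finds the \emph{locus} of a substring $w[i..j]$: the
node at which, or just above which, one stops after reading $w[i..j]$
from the root. For weights polynomial in $n$ they obtained
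$\Oh(\log\log n)$ query time, and Amir \emph{et al.}~\cite{ALLS07} gave a
deterministic solution. On a path the problem is predecessor search, so
in near-linear space this time is optimal for general trees~\cite{PT06}.

Suffix trees are an exception. Gawrychowski, Lewenstein and
Nicholson~\cite{GLN14} showed that they admit $\Oh(1)$ query time in
$\Oh(n)$ space. Belazzougui, Kosolobov, Puglisi and Raman~\cite{BKPR21}
later found a different structure with the same bounds that can be
constructed in linear time.

Both results need the whole text in advance, whereas one of the main
attractions of the suffix tree is that it can be maintained as the text
arrives~\cite{Weiner73,Ukkonen95}. Online indexing is still an active
subject, see for example~\cite{KK26,KN26}. For weighted ancestors it was
taken up by Kopelowitz and Lewenstein~\cite{KL07}, who support leaf
insertions and edge splits through a reduction to dynamic predecessor
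search. This gives $\Oh(\log\log n)$ time with hashing, and we know of no
better query bound for a growing text. The static structures do not adapt
easily. The first is organised by the numbers of leaves below the nodes,
and the second by the runs of the Burrows--Wheeler transform. Both
organisations keep changing as letters are added. The question is
therefore whether the predecessor barrier returns once the text is
allowed to grow.

{\bf Contribution} We show that it does not. Our structures run on the
word RAM alongside any algorithm that maintains the tree, and they are
deterministic.

\begin{theorem}\label{thm:prepend}
Consider a text over any alphabet that grows by prepending letters, and
suppose that we are told how each letter changes its suffix tree. With
$\Oh(n)$ additional space and $\Oh(1)$ additional amortised time per
letter, where $n$ is the current length, the locus of any substring can
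be found in $\Oh(1)$ worst-case time.
\end{theorem}

\begin{theorem}\label{thm:append}
The same bounds hold for a text that grows by appending letters, if we
are told how each letter changes the suffix trees of the text and of its
reverse.
\end{theorem}

The trees themselves can be maintained in $\Oh(1)$ amortised time per
letter, deterministically for constant alphabets and with hashing for
integer alphabets~\cite{Weiner73,Blumer85,Ukkonen95}. In these settings
the query time, the total update time and the space are thus all optimal
for an explicit suffix tree. Our update bound is only amortised, and we
do not support deletions. Appendix~\ref{sec:lb} shows that it is
essential to grow a single text rather than a trie of texts.

We do not use either static solution, but several of our ingredients
have a history. Our samples are chosen by deterministic coin
tossing~\cite{CV86}, in the manner of locally consistent
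parsing~\cite{MSU97,BGP20} and particularly of Kosolobov and
Sivukhin~\cite{KS24}. Sampling by content while treating runs separately
is the principle of synchronising sets~\cite{KK19}, and periodic
substrings are also a separate case in~\cite{GLN14}. Searching on both
sides of an anchor is a standard way of indexing a parsed
text~\cite{ABR00}, and in~\cite{BKPR21} long repeats already pay for
large tables. What we add is a way of combining these ideas in which
nothing is ever revised and only a constant number of anchors per scale
need individual attention at query time. Some consequences follow.

\begin{description}[leftmargin=0pt]
\item {\bf Substring Search} At any moment, all $occ$ occurrences of a
  substring given by its endpoints can be listed in $\Oh(1+occ)$ time by
  traversing the subtree of its locus. Its oldest occurrence is stored at
  the locus and is found in $\Oh(1)$ time.

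\item {\bf Substring Hashing} The pair formed by the oldest occurrence
  and the length is a perfect hash of $2\log n$ bits in the sense
  of~\cite{FM96}. It is now computable online in $\Oh(1)$ time. Later
  letters never change it, so hashes computed at different times can be
  compared.

\item {\bf Suffix Automata} The nodes of the suffix tree of the reversed
  text correspond to the states of the suffix automaton~\cite{Blumer85}.
  Hence, while the automaton is being built, the state reached by any
  substring can be found in $\Oh(1)$ time.

\item {\bf Growing Collections} By concatenating documents with distinct
  separators, we get the same bounds for the generalised suffix tree of a
  collection to which documents are added one after another.

\item {\bf Static Texts} Removing the leaves of a finished suffix tree
  one by one recovers its sequence of updates in linear time. So
  Theorem~\ref{thm:prepend} contains the main results of~\cite{GLN14}
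  and~\cite{BKPR21}.
\end{description}

\section{Preliminaries}

Until Section~\ref{sec:append} the text grows to the left. We fix an
upper bound $n$ on its length and number the letters so that the current
text is $w[f..n]$, where $w[n]=\$$ is a unique letter. An update
decrements $f$, so larger positions are \emph{older}. When the text
outgrows $n$, we double $n$ and rebuild by replaying the letters. It is
therefore enough to bound the total time and space by $\Oh(n)$. A word
has at least $\log n$ bits, and we may assume that $n$ exceeds a suitable
constant. We write $w[i..j)$ for $w[i..j-1]$.

We identify a position $i$ with the leaf of the suffix $w[i..]$. An
\emph{occurrence} of a nonempty string $u$ is a position where it starts.
The \emph{locus} of $u$ is the highest explicit node whose string begins
with $u$. It is the lowest common ancestor (LCA) of all occurrences of
$u$. The LCA of a set of leaves is the LCA of the two with the
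lexicographically smallest and largest suffixes.

An update adds the leaf $f$, and possibly splits an edge to create its
parent. Every node $v$ stores the oldest leaf $o(v)$ in its subtree. A
node that splits an edge copies this value from the node below, and the
value never changes. Let $d(i)$ be the string depth of the parent of $i$
at the time $i$ was inserted. This is the length of the longest prefix of
$w[i..]$ that has an older occurrence. If $d(i)\geq1$, let $s(i)$ be the
oldest occurrence of that prefix, which is the value $o(\cdot)$ of the
parent. Note that $d(s(i))<d(i)$. We rename each letter to the position of
its oldest occurrence, copying the name from $s(f)$ if $d(f)\geq1$.
Letters then have $\Oh(\log n)$ bits.

We use three known structures. All are deterministic and take linear
space and $\Oh(1)$ time per operation.
\begin{enumerate}
\item LCA queries under leaf insertions and edge splits~\cite{CH05}.
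  These give $\lce(i,j)$, the length of the longest common prefix of
  $w[i..]$ and $w[j..]$. Hence two suffixes can be compared in $\Oh(1)$
  time.
\item Level ancestor queries under leaf insertions~\cite{AH00}.
\item Insertions and successor queries in sets of $\log^{\Oh(1)}n$
  integers~\cite{PT14}.
\end{enumerate}
Counting or locating set bits in $\Oh(\log n)$ bits is done by table
lookup.

We need three standard consequences of the periodicity lemma. If a string
has smallest period $p\leq\pi$, then so does each of its substrings of
length at least $2\pi$. Hence, if two substrings of the text have periods
at most $\pi$ and overlap in at least $2\pi$ letters, then they and their
union have the same smallest period. Finally, the $p$ cyclic rotations of
the first $p$ letters of a string with smallest period $p$ are distinct.

\section{Intuition and overview}

Predecessor search and range searching take constant time if every
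element may spend a small power of the universe size: write the
coordinates with a constant number of digits and tabulate each digit.
When we locate a substring of length about $m$, the relevant coordinates
are lengths of matches, so the universe has size about $m$. We cannot
spend $m^{\varepsilon}$ on every position, but we can spend it on a
sparse set of \emph{anchors}.

Suppose that all occurrences of $u$ have an anchor at the same offset
$k$. Then they correspond to the anchors that agree with $u$ on $k$
letters to the left and on $|u|-k$ letters to the right, and the locus is
determined by the smallest and the largest of these. In
Section~\ref{sec:twosided} we solve this \emph{two-sided search} in
constant time. An insertion costs $m^{\varepsilon}\log^{\Oh(1)}n$. This is
affordable unless $m$ is polylogarithmic, and such short substrings are
handled directly in Section~\ref{sec:short}.

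The polynomial slack has a second use. One set of anchors serves all
lengths from $\tau$ to about $\tau^2$, and its cost per letter is a
negative power of $\tau$. The costs of the different scales therefore add
up to a constant.

Section~\ref{sec:anchors} chooses the anchors. We thin out the positions
by comparing entire suffixes. Suffixes are always distinct, so a single
hierarchy is sparse and has short gaps everywhere, even inside runs. It
is consistent between occurrences only where the text is not periodic,
and elsewhere we use the ends of runs instead.

The last difficulty is that a new anchor has no left context yet. We
always use the \emph{first} anchor of a substring, so the left context of
an anchor is needed only as far as the next anchor. Hence only the newest
anchor of each kind is missing from the search structure, and a query can
inspect it by hand. Section~\ref{sec:long} puts these pieces together,
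and Section~\ref{sec:append} reduces appending to prepending.

\section{Two-sided search}\label{sec:twosided}

In this section $B\geq2$ is a power of two and $L<B^{33}$. Memory is
never released, so the space is bounded by the time.

\begin{lemma}\label{lem:dominance}
Consider points in $[0,L]^2$ whose labels can be compared in $\Oh(1)$
time. We can insert a point in $\Oh(B^3)$ time. Given $k$ and $k'$, we can
find in $\Oh(1)$ time the smallest and the largest label among the points
$(\alpha,\beta)$ with $\alpha\geq k$ and $\beta\geq k'$.
\end{lemma}

\begin{proof}
Write numbers with $33$ digits in base $B$. The numbers that are at least
$k$ split into $34$ \emph{canonical} sets. One is $\{k\}$, and the $t$-th
of the others consists of the numbers that first differ from $k$ at digit
$t$ and are larger there. A canonical set is named by its type and a
prefix of the digits of $k$, and each number belongs to $\Oh(B)$ canonical
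sets.

For every product of two canonical sets that contains a point, we store
its smallest and largest label. The name of a product has $\Oh(1)$ digits,
so we keep these records in a trie of constant depth whose nodes are
arrays of size $\Oh(B)$. An insertion updates $\Oh(B^2)$ records in
$\Oh(B)$ time each. A query reads $\Oh(1)$ records.
\qed
\end{proof}

A \emph{member} is a position $a$ together with a \emph{left length}
$\lambda\leq\min(L,a-f)$. One position may give several members. A
\emph{two-sided query} consists of a pointer to a member $(a,\lambda)$ and
two lengths $0\leq k\leq\lambda$ and $0\leq k'\leq\min(L,n-a+1)$. A member
$(b,\mu)$ \emph{matches} if $\mu\geq k$ and
$w[b-k..b+k')=w[a-k..a+k')$. The query returns the matching members with
the smallest and the largest suffix $w[b..]$.

\begin{lemma}\label{lem:twosided}
Members can be inserted in $\Oh(B^3\log^4n)$ amortised time so that
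two-sided queries take $\Oh(1)$ time.
\end{lemma}

\begin{proof}
We denote a member by its position. The \emph{left string} of $(b,\mu)$ is
$w[b-\mu..b)$ read backwards. Let $\alpha(b,b')$ be the length of the
common prefix of two left strings. It can be computed in $\Oh(\log n)$
time by binary search with $\lce$ queries. Let
$\beta(b,b')=\min(L,\lce(b,b'))$.

The members are the nodes of a \emph{primary} binary search tree, ordered
by left strings. Every primary node $x$ has a \emph{secondary} search tree
on the members of its subtree, ordered by suffixes. Ties are broken in
any fixed way. Every node $y$ of this secondary tree has an instance of
Lemma~\ref{lem:dominance}. For each $b$ in the subtree of $y$, the
instance contains the point $(\alpha(b,x),\beta(b,y))$, labelled with $b$
and compared by suffix. Here a node counts as its own ancestor.

Consider a query. The members $b$ with $\alpha(b,a)\geq k$ form an interval
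of the primary order. The highest node $x$ of this interval is an ancestor
of all of it. So $x$ is the highest ancestor of $a$ with
$\alpha(a,x)\geq k$, and $b$ lies in the interval exactly when it is in the
subtree of $x$ and $\alpha(b,x)\geq k$. Likewise, let $y$ be the highest
ancestor of $a$ in the secondary tree of $x$ with $\beta(a,y)\geq k'$. The
matching members are exactly those in the subtree of $y$ whose points
dominate $(k,k')$. One query to the instance at $y$ gives the answer.

To find $x$, the member $a$ keeps a \emph{directory}. This is another
instance of Lemma~\ref{lem:dominance}, with a point $(\alpha(a,x),0)$ for
each primary ancestor $x$. Its label points to the node of $a$ in the
secondary tree of $x$, and labels are compared by the depth of $x$. Every
secondary node has a similar directory of its own ancestors. So $x$ and
$y$ are found in $\Oh(1)$ time.

We keep all trees weight-balanced by partial
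rebuilding~\cite{Overmars83}. They have height $\Oh(\log n)$, and an
insertion causes $\Oh(\log n)$ elements to be rebuilt in the amortised
sense. Rebuilding a subtree affects only the structures stored in it and
the directories of its elements. Recomputing everything that one element
contributes to one secondary tree takes $\Oh(B^3\log n)$ time, so a
secondary insertion takes $\Oh(B^3\log^2n)$ amortised time. A new or
rebuilt element of the primary tree is inserted into $\Oh(\log n)$
secondary trees and gets a new directory, which takes $\Oh(B^3\log^3n)$
amortised time. The bound follows.
\qed
\end{proof}

\section{Short substrings}\label{sec:short}

Ancestor queries with polylogarithmic weights under leaf insertions were
studied by Alstrup and Holm~\cite{AH00}. We reduce our problem to that
setting and include a solution for completeness.

\begin{lemma}\label{lem:short}
Let $D=\log^{\Oh(1)}n$. With $\Oh(n)$ total time for updates, the locus of
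$u=w[i..i+m)$ can be found in $\Oh(1)$ time whenever $m\leq D$.
\end{lemma}

\begin{proof}
Let $i^*$ be the oldest occurrence of $u$. The non-root nodes $v$ with
$o(v)=i^*$ form a path, and the locus is the highest of them with string
depth at least $m$. For each such path we keep the nodes of string depth
at most $D$ in a small successor structure, together with a pointer to
the highest deeper node. A node never changes its path, so this costs
$\Oh(1)$ per new node. It remains to find $i^*$.

Consider the forest in which the parent of a position $z$ is $s(z)$, and
the roots are the positions with $d(z)=0$. It grows by leaves. Give $z$ the
key $\min(d(z),D)$, so that keys do not increase towards the root. Then
$i^*$ is the lowest ancestor of $i$ with key at most $m-1$.

Write the keys with $\Oh(1)$ digits in a base $\Theta(\log n)$, and call
the first $t$ digits the \emph{$t$-prefix}. In an auxiliary forest $F_t$,
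the parent of $z$ is its lowest ancestor with a smaller $t$-prefix. For
each $t$, the position $z$ also stores a bit mask of the $t$-th digits of
its ancestors that share its $(t-1)$-prefix. Both are computed in $\Oh(1)$
time from the data of $s(z)$.

For $t=1,2,\ldots$ we find the lowest ancestor of $i$ whose $t$-prefix is at
most that of $m-1$. Let $z$ be the result for $t-1$, initially $i$. If its
$(t-1)$-prefix is strictly smaller than that of $m-1$, then $z=i^*$.
Otherwise let $h$ be the number of digits in the $t$-th mask of $z$ that
exceed the $t$-th digit of $m-1$. The result for $t$ is the $h$-th ancestor
of $z$ in $F_t$, which a level ancestor query finds. The result for the
last digit is $i^*$.
\qed
\end{proof}

\section{Choosing the anchors}\label{sec:anchors}

Let $B_0$ be the smallest power of two that is at least $\log^2n$, and put
\[
B_{j+1}=B_j^2,\qquad \pi_j=B_j^8,\qquad \tau_j=\pi_j^2,\qquad
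L_j=2\tau_{j+1}=2B_j^{32}.
\]
\emph{Scale} $j$ is responsible for the lengths $m$ with
$2\tau_j\leq m<L_j$. We keep only the scales with $2\tau_j\leq n$. Lengths
below $2\tau_0=\Oh(\log^{32}n)$ are covered by Lemma~\ref{lem:short}. We drop
the index $j$ when the scale is fixed. A position $i$ is \emph{periodic} at
a scale if $w[i..i+\tau)$ exists and has a period at most $\pi$.

\subsection{Samples}

For two bit strings $x$ and $y$, neither of which is a prefix of the other,
let $\Delta(x,y)$ be twice the index of their first difference plus the bit
of $x$ at that index. We always have $\Delta(x,y)\neq\Delta(y,z)$, since
otherwise $x$ and $y$ would agree at their first difference.

We define sets of positions $P_0\supseteq P_1\supseteq\cdots$, starting
with the set $P_0$ of all positions. Let $\theta_r=(3/2)^r$. For
$a\in P_{r-1}$, let $a_1<a_2<\cdots$ be the elements that follow $a$ in
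$P_{r-1}$. The \emph{link} of $a$ is \emph{short} if $a_1$ exists and
$a_1-a\leq\theta_r$. Reading suffixes as bit strings, and numbers as bit
strings of a fixed width $\Oh(\log n)$, put
\[
\chi'(a)=\Delta(w[a..],w[a_1..]),\qquad
\chi(a)=\Delta(\chi'(a),\chi'(a_1)).
\]
The \emph{colour} $\chi(a)$ lies in $[0,C)$ for some $C=\Oh(\log n)$, and
consecutive elements have different colours. We put $a$ into $P_r$ if
\begin{enumerate}
\item one of the links of $a,a_1,a_2,a_3$ is not short, or
\item all four are short and $\chi(a_1)>\max(\chi(a),\chi(a_2))$.
\end{enumerate}
The decision looks only at older positions. It is made when $a$ arrives
and is never revised. We consider only those $r$ with $\theta_r\leq n$.

\begin{lemma}\label{lem:samples}
We have $|P_r|\leq36n/\theta_r$, and all the sets can be maintained in
$\Oh(n)$ total time. For every position $i$, the interval
$[i,i+6C\theta_r]$ contains an element of $P_r$.
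\end{lemma}

\begin{proof}
At most $n/\theta_r+1$ links are not short, and each accounts for at most
four elements of the first kind. Two consecutive elements of $P_{r-1}$
cannot both be of the second kind. Hence
$|P_r|\leq9n/\theta_r+|P_{r-1}|/2$, and the size bound follows by induction.
One decision takes $\Oh(1)$ time, so the total time is
$\Oh(\sum_r|P_r|)=\Oh(n)$.

A sequence of colours with distinct neighbours and no interior local
maximum first decreases and then increases, so it has fewer than $2C$
terms. Therefore fewer than $2C$ consecutive elements of $P_{r-1}$ are left
out of $P_r$, and all of them have short links. By induction, the distance
from $i$ to the next element of $P_r$ is at most
$6C\theta_{r-1}+2C\theta_r=6C\theta_r$.
\qed
\end{proof}

For a given scale, let $r$ be the largest index with
$(6C+12)\theta_r<\pi$. The elements of $P_r$ are the \emph{samples} of the
scale. There are $\Oh(n\log n/\pi)$ of them.

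\begin{lemma}\label{lem:consistent}
Suppose that $w[i..i+2\tau)=w[i'..i'+2\tau)$ and that no position in
$[i,i+\pi)$ is periodic. If $i+k$ is the first sample at or after $i$, then
$i'+k$ is the first sample at or after $i'$.
\end{lemma}

\begin{proof}
Let $i\leq b<b'<i+\pi$. Then $\lce(b,b')<\tau$, as otherwise $b$ would be
periodic. So $\Delta(w[b..],w[b'..])$ is determined by $w[i..i+2\tau)$, and
it has the same value for the corresponding pair of positions after $i'$.

We claim that, for $q=0,1,\ldots,r$, the set $P_q$ contains $i+t$ exactly when
it contains $i'+t$, for all offsets
\[
0\leq t\leq 6C\theta_r+4(\theta_{q+1}+\cdots+\theta_r).
\]
These offsets are smaller than $\pi$, and the claim is trivial for $q=0$.
Whether $a$ belongs to $P_q$ depends only on $P_{q-1}\cap[a,a+4\theta_q]$ and on
the values of $\Delta$ for the suffixes starting in that interval. This
gives the induction step. The case $q=r$ proves the lemma, because
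$k\leq6C\theta_r$.
\qed
\end{proof}

The first sample at or after $i$ can be found in $\Oh(1)$ time. We maintain,
for each scale, the position of its newest sample modulo $\pi_j$. Together
these residues take $\sum_j\log\pi_j=\Oh(\log n)$ bits, and we store a copy of
them with every position once it has been processed. The sample we want
lies in $[i,i+\pi)$, so its residue identifies it.

\subsection{Runs}

A \emph{run} of a scale is a maximal interval of periodic positions. If it
is $[b,e-\tau]$, we call $b$ its \emph{start} and $e$ its \emph{end}. The
string $w[b..e)$ has a smallest period $p\leq\pi$, and the letter $w[e]$
exists and breaks this period. Periodic positions of different runs are
more than $\tau/2$ apart, as otherwise all positions between them would be
periodic. So there are $\Oh(n/\tau)$ runs. Only the newest run can still
grow, and while it does its start is $f$.

The \emph{phase} of a run is the class, modulo $p$, of the positions in
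$w[b..e)$ at which the lexicographically smallest rotation of the period
begins.

\begin{lemma}\label{lem:runs}
In $\Oh(n)$ total time we can maintain the start, end, period and phase of
all runs at all scales. Given a scale and a position $i$, we can find in
$\Oh(1)$ time the first periodic position in $[i,i+\pi)$, if there is one,
and its run.
\end{lemma}

\begin{proof}
Whenever the length of the text is a multiple of $\tau_j/4$ and at least
$\tau_j/2$, we use $\pi_j$ queries to $\lce$ to find the smallest period
$p_j\leq\pi_j$ of the newest $\tau_j/2$ letters, if one exists. If
$w[f..f+\tau_j)$ has smallest period $p\leq\pi_j$, then it contains the window
examined most recently, so $p_j=p$. Hence $f$ is periodic exactly when $p_j$
is defined and $\lce(f,f+p_j)\geq\tau_j-p_j$.

Every position stores a bit mask of the scales at which it is periodic. At
the scales with $\tau_j\leq d(f)$, we copy the bits of $f$ from $s(f)$. At the
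scales with $\tau_j>2d(f)$ the bit is zero, because a periodic $f$ has
$d(f)\geq\tau_j-\pi_j$. At most one scale remains, and there we apply the test
above. So the mask takes $\Oh(1)$ time.

Comparing the masks of $f$ and $f+1$ shows which runs appear and which stop
growing, in $\Oh(1)$ time for each of them. A run that appears has end
$f+\tau_j$ and period $p_j$. Its phase is given by the smallest of the
suffixes starting in $[f,f+p_j)$, and is found in $\Oh(\pi_j)$ time.

Finally, divide the positions into blocks of length $\pi_j$. A block meets at
most one run, and we store a pointer to it. The pointer is set when a run
appears, or when the first position to arrive in a block is periodic. A
query inspects two blocks.

Apart from the masks, scale $j$ takes $\Oh(n/\pi_j)$ time in total. Its
scheduled tasks occur at lengths divisible by $\pi_j$. Since $\pi_j$ divides
$\pi_{j+1}$, the scales with a task are found by scanning $j$ upwards until
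divisibility fails. The total time is $\Oh(n)$.
\qed
\end{proof}

\section{Long substrings}\label{sec:long}

Each scale has one instance of Lemma~\ref{lem:twosided}, with its own $B$ and
$L$. Its newest sample and its newest run are \emph{pending}, and all the
others are \emph{settled}. Members are inserted at the moment of settling.
\begin{enumerate}
\item When a sample $a'$ appears, the previous sample $a$ gives the member
  $(a,a-a')$. By Lemma~\ref{lem:samples}, $a-a'\leq\pi$.
\item When a run appears, the previous run, with start $b$, end $e$ and period
  $p$, gives the member $(b,\pi)$. It also gives the members
  $(a,\min(a-b,L))$ for $e-2p<a\leq e$. The $\pi$ letters before $b$ are
  present, because the new run is more than $\tau/2$ away.
\end{enumerate}
Samples and runs keep arrays of pointers to their members.

A scale has $\Oh(n\log n/\pi+n\pi/\tau)=\Oh(n\log n/B^8)$ members. As
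$B\geq\log^2n$, inserting them takes $\Oh(n\log^5n/B^5)=\Oh(n/B)$ time. Over all
scales this sums to $\Oh(n)$, which also bounds the space.

Now let $u=w[i..i+m)$ with $m\geq2\tau_0$, and fix the scale responsible for
$m$. We collect $\Oh(1)$ \emph{candidate} positions, use $\lce$ to discard those
that are not occurrences of $u$, and return the LCA of the rest. We must
ensure that this is the LCA of all occurrences.

Suppose that $x$ is an occurrence and that we have a member at $x+k$ with left
length at least $k$. To \emph{search from $x$} is to ask the two-sided query
for this member with lengths $k$ and $m-k$, and to take the two answers, minus
$k$, as candidates. Every matching member $b$ yields an occurrence $b-k$. These
occurrences share their first $k$ letters, so they are ordered in the same way
as the members. Hence the two candidates have the same LCA as all the
occurrences that come from matching members.

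\subsection{Substrings that do not start periodically}

\begin{lemma}\label{lem:aperiodic}
If $i$ is not periodic, the locus of $u$ can be found in $\Oh(1)$ time.
\end{lemma}

\begin{proof}
As $m\geq2\tau$, the string $u$ determines which positions of $[i,i+\pi)$ are
periodic. We define an offset $k<\pi$ and a kind of \emph{anchor}.

If none of these positions is periodic, the anchors are the samples, and $i+k$
is the first one at or after $i$. By Lemma~\ref{lem:consistent}, for every
occurrence $x$ the first sample at or after $x$ is $x+k$. If that sample is
settled, then the next newer sample lies before $x$, so its member has left
length greater than $k$.

Otherwise the anchors are the starts of runs, and $i+k$ is the first periodic
position after $i$. For every occurrence $x$, the position $x+k$ is periodic and
$x+k-1$ is not. So $x+k$ is the start of a run. If that run is settled, it has a
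member at $x+k$ with left length $\pi>k$.

In both cases every occurrence $x$ has an anchor at $x+k$, and only the newest
anchor is pending. We take the pending anchor minus $k$ as a candidate. All other
occurrences come from matching members, so one search from any of them completes
the set of candidates.

If the anchor $i+k$ is settled, we search from $i$. If it is pending, then $i$ is
the newest occurrence. In that case either $d(i)<m$, so that $i$ is also the
oldest occurrence and the locus is the leaf $i$, or $d(i)\geq m$ and we search from
the older occurrence $s(i)$.
\qed
\end{proof}

\subsection{Substrings that start periodically}

\begin{lemma}\label{lem:periodic}
If $i$ is periodic, the locus of $u$ can be found in $\Oh(1)$ time.
\end{lemma}

\begin{proof}
Let the run of $i$ have period $p$ and end $e$, and let $k=\min(m,e-i)$. This is the
length of the longest prefix of $u$ with period $p$. Every occurrence $x$ lies in a
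run with period $p$, whose end we denote by $e_x$. We have $x+k\leq e_x$, with
equality if $k<m$. Occurrences in the same run are congruent modulo $p$, and the
last one in the run of $x$ is $x+p\lfloor(e_x-x-k)/p\rfloor$. Call $x$ \emph{late} if
$x+k>e_x-2p$.

We claim that the late occurrences have the same LCA as all occurrences. If $k<m$,
every occurrence is late. Otherwise let $x$ be an occurrence that is not late. Its
run contains the late occurrences $y-p$ and $y$, where $y$ is the last one. The
suffix at $y$ follows the period for exactly $e_x-y$ letters, while the suffixes at
$y-p$ and $x$ follow it for longer. So
\[
\lce(y-p,y)=e_x-y\leq\lce(y-p,x),
\]
and $x$ lies below the LCA of $y-p$ and $y$. This proves the claim.

We first cover the late occurrences in the pending run. There can be some only if
that run has period $p$. Let $e'$ and $\varphi'$ be its end and phase, and let
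$\varphi$ be the phase of the run of $i$. An occurrence $x$ in the pending run begins
with the same rotation of the period as $i$, so
\[
x-\varphi'\equiv i-\varphi\pmod p.
\]
We take as candidates the two largest $x\leq e'-k$ that satisfy this congruence.

A late occurrence $x$ in a settled run with start $b$ has a member at $x+k$, of left
length $\min(x+k-b,L)\geq k$. So all such occurrences come from matching members, and
it suffices to search from one of them. If the run of $i$ is settled, we search from
the last occurrence in it. If it is pending, let $y$ be the last occurrence in it.
When $d(y)<m$, there is no older occurrence, so the settled runs contain none and no
search is needed. When $d(y)\geq m$, the occurrence $s(y)>y$ lies in a settled run,
and we search from the last occurrence in that run.
\qed
\end{proof}

Lemmas~\ref{lem:short}, \ref{lem:aperiodic} and~\ref{lem:periodic} cover all
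queries. All the structures take $\Oh(n)$ time and space in total, so
Theorem~\ref{thm:prepend} follows.

\section{Appending letters}\label{sec:append}

We now prove Theorem~\ref{thm:append}. The text is $w[1..f]$, an update increments
$f$, and we may assume that $w[1]=\$$ is unique. Let $T$ be the suffix tree of the
text as maintained by Ukkonen's algorithm. Apart from the root, its internal nodes
are the substrings followed by at least two different letters. Its leaves are the
suffixes that occur only once. We apply Theorem~\ref{thm:prepend} to the suffix tree
$T^R$ of the reversed text.

Group the nonempty substrings into \emph{classes} by their sets of end positions, as
in~\cite{Blumer85}. Two strings are in the same class exactly when their reverses have
the same locus in $T^R$. So in $\Oh(1)$ time we can find the class $X$ of a substring
and its smallest end position $\first(X)$.

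Let $Z$ be the class of the whole text. Its strings end only at $f$. Every other class
is either \emph{branching}, if its strings are followed by several letters, or
\emph{unary}. Extending the strings of a unary class $X$ by their only following
letter leads to a single class $\nxt(X)$, and $\first(\nxt(X))=\first(X)+1$.

An update creates a new class $Z$, and it splits at most one old class, namely when it
splits an edge of $T^R$. The shorter strings of that class are suffixes of the new text
and form a new class, the \emph{clone}. The longer strings keep the identity of the old
class, which we call the \emph{original}. The end positions of the two differ only by
the end of the text. They therefore have the same following letters and the same value
of $\first$.

\begin{lemma}\label{lem:arrays}
In $\Oh(1)$ amortised time per letter, we can store the classes in arrays that grow only
at their right ends, with the branching classes flagged, so that the following holds.
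The class $Z$ and the clone created by the latest update, if any, are last in their
arrays. Every other unary class $X$ is followed in its array by $\nxt(X)$.
\end{lemma}

\begin{proof}
Suppose that a letter $c$ is appended to $w[1..f]$. We flag the class of every new internal
node of $T$, and we flag the new clone if its original is flagged. We put the new $Z$ after
the old one, which is now unary and leads to it. If the previous update created a clone $Y$
and $Y$ is still unary, we put the new clone after $Y$. Otherwise a new clone starts a new
array. Two things need checking.

First, suppose that $Y$ is still unary. Its strings end at $f$, so its only following
letter is $c$. Take $x$ from $Y$ and $y$ from its original. In $w[1..f]$, the strings $xc$
and $yc$ have the same nonempty set of end positions, and now only $xc$ ends at $f+1$. So a
new clone does exist, and it is $\nxt(Y)$.

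Second, the value $\nxt(X)$ of an old unary class $X$ changes only if it becomes the new
clone. We show that then $X=Y$. Take $x$ from $X$. Then $x$ is followed only by $c$, and it
ends at $f$. The original of the new clone contains a longer string $yc$, which had the same
end positions as $xc$ and does not end at $f+1$. So $y$ does not end at $f$, and in $w[1..f]$
the end positions of $y$ are those of $x$ except for $f$. Hence $x$ and $y$ were in the same
class in $w[1..f-1]$, and the previous update separated them. This means that $X$ was its
clone.
\qed
\end{proof}

We also need the first flagged entry at or after a given entry of an array. For this we use
the interval splitting technique of Gabow and Tarjan~\cite{GT85}. The flags are packed into
groups of $\Theta(\log n)$ bits. The nonzero groups cut each array into intervals of groups,
and every group points to a record holding the endpoints of its interval. When an interval
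is split, we redirect the groups of its smaller part. This costs $\Oh(\log n)$ amortised
time per group. Arrays with more than one group contain $\Oh(n/\log n)$ groups altogether,
so the total time is $\Oh(n)$. A query takes $\Oh(1)$ time, and the structure is rebuilt
whenever $n$ doubles.

To locate a substring $u$, we find its class $X$ and the start $i=\first(X)-|u|+1$ of its
leftmost occurrence. Moving right from $X$ in its array extends $u$ by forced letters, so we
look for the first flagged entry. By Lemma~\ref{lem:arrays}, if there is none then the array
ends with $Z$ or with the latest clone, which is unary. In the latter case we repeat the
search from the original of that clone. The original is unary too, and extending the strings
of either class leads to the same class. The second search cannot return to the clone,
because $\first$ increases at every step.

If we reach $Z$, the locus is the leaf of $w[i..f]$. If we reach a branching class $X'$, the
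locus is the internal node spelling $w[i..\first(X')]$. To get a pointer to it, we keep for
every position $e$ an array, indexed by length, of the internal nodes whose leftmost
occurrence ends at $e$. Every suffix of a branching string is branching. So after each update
the lengths present, if any, form an interval that begins just above the length of the longest
repeated suffix of $w[1..e]$. These arrays therefore have total size $\Oh(n)$, and they are
maintained by doubling. This completes the proof of Theorem~\ref{thm:append}.

\appendix

\section{Lower bound for texts that branch}\label{sec:lb}

One might allow a letter to be prepended to any string created so far, and not only to the
latest one. Each step would still add one leaf to the compacted trie of the strings, and all
suffix links would still exist. We show that constant query time is then impossible in
near-linear space, even after the growth has stopped. The reduction adapts the one given for
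general trees in~\cite{GLN14}.

Let $S\subseteq[0,N^2)$ be a set of $N$ integers, and for $0\leq t<N$ let
$S_t=\{x\in[0,N):tN+x\in S\}$. Take distinct letters $\texttt{a},c_0,\ldots,c_{N-1}$. Create
the strings $\texttt{a}^x\$$ for $0\leq x\leq N$, and then the strings $c_t\texttt{a}^x\$$ for
all $t$ and all $x\in S_t\cup\{N\}$. This takes $\Oh(N)$ steps.

For $0\leq y<N$, consider the prefix $c_t\texttt{a}^y$ of $c_t\texttt{a}^N\$$. Its locus has
string depth $x+1$, where $x$ is the smallest element of $S_t$ that is at least $y$. If there is
no such element, the locus is a leaf. In that case the successor of $tN+y$ in $S$ is the
smallest element of a later block, which we store for every $t$. So one locus query answers a
successor query in $S$. With $N\log^{\Oh(1)}N$ words of $\Oh(\log N)$ bits, this requires
$\Omega(\log\log N)$ time~\cite{PT06}.

\end{document}
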